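\documentclass[11pt]{amsart}
\usepackage{fullpage, amsmath, amssymb}

\title{Invariants of Hamiltonian flow on symmetric powers of varieties with isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\HP}{\mathsf{HP}}
\newcommand{\Xsing}{X^{\mathrm{sing}}}
\newcommand{\Xsmth}{X^{\mathrm{smth}}}

\begin{document}

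\begin{abstract}
Let $X$ be an affine variety of dimension at least two, with isolated singularities and a volume form on its smooth locus. When $X$ is locally a complete intersection, Etingof and Schedler expressed the coinvariants of functions under Hamiltonian flow through the top cohomology and the Milnor numbers. They asked whether their formula extends to all symmetric powers of $X$.

We prove that it does if and only if every singularity of $X$ is a hypersurface singularity. In general the proposed formula is a lower bound. It is exact for the symmetric square, and one singularity of embedding codimension at least two makes it fail for all large powers. For surfaces in $\bC^3$ this computes the zeroth Poisson homology of all symmetric powers, with no quasihomogeneity assumption. We also extend the original theorem to arbitrary normal isolated singularities.
\end{abstract}
\maketitle

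\section{Introduction}
We determine when the top cohomology and the Milnor numbers of a locally complete intersection govern the Hamiltonian flow on all of its symmetric powers. For the first power they always do, by the main theorem of Etingof and Schedler \cite{ES14}. For higher powers the answer depends on the embedding dimensions of the singularities. We state this first for surfaces and then in every dimension, and afterwards remove the complete intersection hypothesis from the theorem of \cite{ES14}. In \S\ref{s:alg} we give stronger statements about algebras of invariant polynomials and outline their proofs, which occupy \S\S\ref{s:red}--\ref{s:gen}.

\subsection{Symmetric powers of surfaces}
Varieties are complex and algebraic. The terms \emph{complete intersection singularity} and \emph{hypersurface singularity} refer to analytic germs. We write $h^i(X)$ for the topological Betti numbers and $\mu_s$ for the Milnor number at $s\in\Xsing$. Define $p_b(m)$ by
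\[
\sum_{m\ge0}p_b(m)q^m=\prod_{k\ge1}(1-q^k)^{-b}.
\]
Thus $p_b(m)=\dim\bigoplus_{\lambda\vdash m}S^\lambda\bC^b$, where $S^\lambda V=\bigotimes_k S^{r_k}V$ if $\lambda$ has $r_k$ parts equal to $k$.

Let $X$ be an affine surface with isolated complete intersection singularities and a Poisson structure which is nondegenerate on $\Xsmth$. By \cite[Theorem 1.1]{ES14}, the space $\HP_0(\cO_X)=\cO_X/\{\cO_X,\cO_X\}$ has dimension $b=h^2(X)+\sum_s\mu_s$.

\begin{theorem}\label{t:2d}
There are isomorphisms
\[
\HP_0(\cO_{S^mX})\cong\bigoplus_{\lambda\vdash m}S^\lambda\Bigl(H^2(X)\oplus\bigoplus_{s\in\Xsing}\bC^{\mu_s}\Bigr)
\]
for all $m$ if and only if every singular point of $X$ has embedding dimension three.
\end{theorem}

So the formula holds for every surface in $\bC^3$ with isolated singularities. It fails for the cone over an elliptic quartic curve in $\mathbf P^3$.

\begin{remark}
Etingof and Schedler proved the formula for quasihomogeneous surfaces in $\bC^3$ in \cite{ESsym}, building on the case $m=1$ due to Alev and Lambre \cite{AL}. They proved it for smooth $X$ in \cite{ESsp}. Our proof of the ``if'' direction does not use these results.
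\end{remark}

\subsection{Generalization to higher dimensions}\label{ss:hd}
From now on $X$ is a normal affine variety of dimension $n\ge2$, with finite singular locus and a nowhere vanishing $n$-form $\omega$ on $\Xsmth$. Let $\Omega^p$ be the module of K\"ahler $p$-forms. As in \cite[\S3.4]{ES16}, the Lie algebra $H(X)$ of Hamiltonian vector fields consists of the derivations $\xi_\beta$ given by
\[
\xi_\beta(f)\,\omega=df\wedge d\beta,\qquad \beta\in\Omega^{n-2}.
\]
It acts diagonally on $S^mX$. For $n=2$ one has $(\cO_{S^mX})_{H(X)}=\HP_0(\cO_{S^mX})$ by \cite[\S1.4]{ESsym}. Hence our main result contains Theorem \ref{t:2d}.

\begin{theorem}\label{t:main}
Suppose that the singularities of $X$ are complete intersections, and put $b=h^n(X)+\sum_s\mu_s$. Then
\begin{equation}\label{e:main}
\dim(\cO_{S^mX})_{H(X)}\ge p_b(m)\qquad\text{for all }m.
\end{equation}
\begin{enumerate}
\item[(i)] Equality holds for $m\le2$.
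\item[(ii)] If all singularities are hypersurface singularities, equality holds for all $m$.
\item[(iii)] Otherwise the inequality is strict for all $m\ge m_0$, where $m_0$ depends only on $n$.
\end{enumerate}
\end{theorem}

The case $m=1$ is \cite[Theorem 1.7]{ES14}, and the smooth case is in \cite[\S7]{ES16}. Whether equality always holds is the question posed in \cite[\S1.4]{ES14}. We do not determine the first $m$ at which equality fails in (iii), nor the size of the excess.

\subsection{Generalization beyond complete intersections}
For $s\in\Xsing$, let $\nu_s$ be the dimension of $\hat\cO_{X,s}\,\omega/d\hat\Omega^{n-1}_s$, where hats denote completion at $s$. For complete intersections $\nu_s=\mu_s$, by a theorem of Greuel recalled in \S\ref{s:rec}.

\begin{theorem}\label{t:nonci}
For every $X$ as in \S\ref{ss:hd}, one has $(\cO_X)_{H(X)}\cong H^n(X)\oplus\bigoplus_{s\in\Xsing}\bC^{\nu_s}$.
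\end{theorem}

That the left side is finite-dimensional was known from \cite[Theorem 1.1]{ES16}.

\section{The algebra of invariant polynomials}\label{s:alg}
\subsection{Global and local invariants}
Put $A=\cO_X$ and $\fg=H(X)$. As in \cite{ESsym}, we view $(S^mA)^*$ as the space of homogeneous polynomials $P$ of degree $m$ on the vector space $A$. Such a $P$ is \emph{invariant} if $dP_f(\xi f)=0$ for all $f\in A$ and $\xi\in\fg$. The invariants form a graded algebra $I(X)=\bigoplus_m I_m(X)$, and $I_m(X)$ is dual to $(\cO_{S^mX})_{H(X)}$.

For $s\in\Xsing$, let $I(X,s)$ be the subalgebra of invariants which depend only on a finite jet of $f$ at $s$. It is determined by the formal germ of $(X,\omega)$. We call elements of $I_1(X)$ \emph{traces}, and elements of $\bigoplus_sI_1(X,s)$ \emph{local traces}. A family of traces $\tau_a$ gives invariants
\[
E_{a,k}(f):=\tau_a(f^k),\qquad k\ge1.
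\]

\begin{theorem}\label{t:red}
Let $X$ be as in \S\ref{ss:hd}. The local traces form a finite-dimensional subspace of codimension $h=h^n(X)$ in $I_1(X)$. If $\tau_1,\dots,\tau_h$ is a basis of a complement, then $I(X)$ is the polynomial algebra in the $E_{a,k}$ over $\bigotimes_sI(X,s)$.
\end{theorem}

\begin{theorem}\label{t:loc}
Let $(X,s)$ be a complete intersection singularity with Milnor number $\mu$.
\begin{enumerate}
\item[(i)] $\dim I_m(X,s)\ge p_\mu(m)$, with equality for $m\le2$.
\item[(ii)] If it is a hypersurface singularity, then $I(X,s)$ is a polynomial algebra with $\mu$ generators in each positive degree.
\item[(iii)] Otherwise $\dim I_m(X,s)>p_\mu(m)$ for all $m\ge m_0(n)$.
\end{enumerate}
\end{theorem}

Theorem \ref{t:nonci} is the degree one part of Theorem \ref{t:red}. Theorem \ref{t:main} follows from Theorems \ref{t:red} and \ref{t:loc} by multiplying Hilbert series.

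\subsection{Outline of the proof}
\begin{enumerate}
\item We divide the differential of an invariant repeatedly by $df$. This leaves only terms supported at singular points, and gives Theorem \ref{t:red}.
\item The lower bound comes from specializing the $E_{a,k}$ along a smoothing.
\item For a hypersurface $Q=0$, we identify the module in which differentials of invariants lie, using the Brieskorn lattice of $Q+vf$. It is free with $\mu$ generators in each degree, which gives the upper bound.
\item For an intersection of two quadrics, equality would force the average weight of an invariant to be small. A slice to the flow shows that there are too few invariants of small weight.
\item Every other non-hypersurface complete intersection deforms to that one.
\end{enumerate}

\section{Recollections on forms and Brieskorn modules}\label{s:rec}
\subsection{Forms}
We identify $A$ with $A\omega$. Unless stated otherwise, $d\Omega^{n-1}$ means its image in $A\omega$, so that $\fg(A)\omega=d\Omega^{n-1}$. Let $J$ be the ideal generated by $\fg(A)$; thus $J\omega$ is the image of $\Omega^n$. Vector fields vanish at isolated singular points \cite{Sei}, so the zero set of $J$ is $\Xsing$. The jets of $\beta$ at distinct points can be chosen independently. Hence the invariants which factor through some $A/J^N$ form the algebra $I_{\mathrm{loc}}:=\bigotimes_sI(X,s)$.

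\begin{theorem}[Greuel {\cite[\S5]{Gre}}]\label{t:greuel}
At an isolated complete intersection singularity of dimension $n\ge2$, the sequence $\hat\Omega^{n-2}\to\hat\Omega^{n-1}\to\hat A\omega$ is exact. Both $\hat A\omega/d\hat\Omega^{n-1}$ and $\hat\Omega^n/d\hat\Omega^{n-1}$ have dimension $\mu$. (In the last quotient $d$ takes values in $\hat\Omega^n$.)
\end{theorem}

Greuel works with convergent forms. The formal version follows from Bloom's comparison theorem \cite[\S3]{Bri}; see also \cite[\S5]{ES16}. We will use freely that a continuous linear map between finitely generated modules over complete local $\bC$-algebras has closed image.

\subsection{Families}\label{ss:fam}
Let $\fo=\bC[\![t]\!]$ and $K=\bC(\!(t)\!)$. For a complete intersection $\hat A=\bC[\![x]\!]/(Q_1,\dots,Q_c)$, consider a deformation
\[
\cA=\bC[\![x,t]\!]/(Q_1+tG_1,\dots,Q_c+tG_c).
\]
Lift $\omega$ to a generator of the relative dualizing module. Relative forms then define Hamiltonian vector fields, the ideal $J$, and $\fo$-valued traces. The traces form the dual of the Brieskorn module $\cH=\cA\omega/d\Omega^{n-1}_{\cA/\fo}$.

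The module $\cH$ is free of rank $\mu$ over $\fo$ \cite{Gre}. Indeed, it is finitely generated with special fiber of dimension $\mu$, by Nakayama's lemma for complete modules. By Theorem \ref{t:greuel}, each element of the kernel of $\hat\Omega^{n-1}\to\hat A\omega$ is exact, so it lifts to the kernel in the family. Thus $\operatorname{Tor}_1(\cH,\bC)=0$. The same argument applies to a graded deformation over a positively graded polynomial ring.

\section{Proof of Theorem \ref{t:red}}\label{s:red}
\subsection{Traces}
The next lemma is related to the splitting theorem of Bloom and Herrera \cite{BH}. It contains the first assertion of Theorem \ref{t:red}.

\begin{lemma}\label{l:dr}
\begin{enumerate}
\item[(a)] The space of local traces is finite-dimensional, and the quotient of $I_1(X)$ by it is dual to $H^n(X)$.
\item[(b)] For each $N$ there is $N'$ with $d\Omega^{n-1}\cap J^{N'}\omega\subseteq d(J^N\Omega^{n-1})$.
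\end{enumerate}
\end{lemma}
\begin{proof}
Choose a resolution $\pi:\tilde X\to X$ which is the blowup of an ideal $\mathfrak a$ with zero set $\Xsing$. Write $\mathfrak a\cO_{\tilde X}=\cO(-D)$; we may assume that $D_0=D_{\mathrm{red}}$ has simple normal crossings.

The complex $\cK^\bullet=\Omega^\bullet_{\tilde X}(\log D_0)(-D_0)$ consists of the forms which pull back to zero on each component of $D_0$. Its $n$-th hypercohomology is $H^n(\tilde X,D_0)=H^n(X)$. For $N\ge1$, the subcomplex $\Omega^\bullet_{\tilde X}(\log D_0)(-ND)$ is quasi-isomorphic to it \cite[\S2]{EV}. Let $\Gamma_N^\bullet$ be the global sections of this subcomplex. By Serre vanishing,
\[
\Gamma^n_N/d\Gamma_N^{n-1}\cong H^n(X)\qquad(N\gg0).
\]
The sum $\bigoplus_N\Gamma^p_N$ is finitely generated over the Rees algebra of $\mathfrak a$, and each $\Gamma_N^p$ agrees with $\Omega^p$ on $\Xsmth$. So, as filtrations of forms on $\Xsmth$, $\Gamma^{n-1}_N$ is cofinal with $J^N\Omega^{n-1}$, and $\Gamma^n_N$ with $J^N\omega$.

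If $\eta\in\Omega^{n-1}$, then $\pi^*\eta$ is a section of $\cK^{n-1}$, since $\pi$ contracts each component of $D_0$ to a point and $n-1>0$. Hence if $d\eta\in\Gamma_N^n$, its class in $H^n(X)$ vanishes. This gives $d\Omega^{n-1}\cap\Gamma^n_N=d\Gamma_N^{n-1}$ for $N\gg0$, which proves (b).

It also shows that the image of $\Gamma^n_N$ in $A\omega/d\Omega^{n-1}$ is $H^n(X)$, independently of $N\gg0$. This image has finite codimension, and its annihilator is the space of local traces. This proves (a).
\end{proof}

\subsection{Independence}
In this subsection $A$ is either $\cO_X$ or the $K$-algebra $\cA[t^{-1}]$ of \S\ref{ss:fam}. In both cases a trace is called local if it kills a power of $J$. Let $f$ be a general linear function of the coordinates. It has isolated critical points on $X$, so the ideal $J_f\subseteq J$ generated by $\fg(f)$ has finite codimension in $A$.

\begin{lemma}\label{l:ind}
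Let $\tau_a$ be traces which are linearly independent modulo local traces. For every $N$, the differentials $(dE_{a,k})_f$ are linearly independent on $J^N$. Consequently the $E_{a,k}$ are algebraically independent over the polynomial functions on $A/J^N$.
\end{lemma}
\begin{proof}
Suppose that $\sigma_0,\dots,\sigma_r$ are traces with $\sum_k\sigma_k(f^kg)=0$ for all $g$ in a power of $J$. We must show that they are local. By induction it suffices to treat $\sigma_r$.

If the relation holds on an ideal $\mathfrak b$, apply it to $\xi(g)$ with $g\in\mathfrak b^2$. This gives $\sum_kk\sigma_k(f^{k-1}\xi(f)g)=0$, which is a relation of degree $r-1$ on $J_f\mathfrak b^2$. After $r$ steps we find that $\sigma_r$ kills a power of $J_f$.

The largest ideal $\mathfrak c$ killed by $\sigma_r$ therefore has finite codimension. It is $\fg$-stable, since $\sigma_r(\xi(a)g)=-\sigma_r(a\xi(g))$. In characteristic zero, derivations of a finite-dimensional commutative algebra take values in its nilradical. So $J$ is nilpotent modulo $\mathfrak c$, and $\sigma_r$ is local.

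For the last assertion, the map given by reduction modulo $J^N$ and finitely many $E_{a,k}$ has surjective differential at $f$.
\end{proof}

\subsection{Division by $df$}
Now $A=\cO_X$, and $\tau_1,\dots,\tau_h$ are as in Theorem \ref{t:red}. We write an element $\phi\in(S^jA\otimes A\omega)^*$ as a family of functionals $\phi_f(\alpha)=\phi(f^{\otimes j}\otimes\alpha)$, of degree $j$ in $f$.

\begin{lemma}\label{l:div}
Suppose that $\phi_f(df\wedge d\beta)=0$ for all $f$ and all $\beta\in J^N\Omega^{n-2}$. Then there are polynomials $r_{a,k}$ of degree $j-k$ such that
\[
\phi_f(\alpha)=\sum_a\sum_{k=0}^jr_{a,k}(f)\,\tau_a(f^k\alpha)\qquad(\alpha\in J^{N'}\omega,\ N'\gg0).
\]
\end{lemma}
\begin{proof}
Consider the Koszul complex, with differential obtained by polarizing $df\wedge$:
\[
S^{j+1}A\otimes\Omega^{n-2}\xrightarrow{\ \kappa\ }S^jA\otimes\Omega^{n-1}\xrightarrow{\ \kappa\ }S^{j-1}A\otimes A\omega .
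\]
It is associated with the surjection of $A$-modules $F=A\otimes A\to\Omega^1$, $f\otimes a\mapsto a\,df$. Write $F=F_0\oplus F_1$ with both summands free, $F_0$ of finite rank, and $F_1$ mapping to zero. The complex is then a direct sum of copies of the complexes
\[
S^{i+1}F_0\otimes_A\Omega^{n-2}\to S^iF_0\otimes_A\Omega^{n-1}\to S^{i-1}F_0\otimes_AA\omega,\qquad 0\le i\le j.
\]
These are finitely generated. They are exact on $\Xsmth$, because there the surjection splits and $n-1>0$. By the Artin--Rees lemma there is $N_1$ such that
\[
\ker\kappa\cap(S^jA\otimes J^{N_1}\Omega^{n-1})\subseteq\kappa(S^{j+1}A\otimes J^N\Omega^{n-2}).
\]
The family $\eta\mapsto\phi_f(d\eta)$ kills the right side. So there is a family $\psi$ of degree $j-1$ (zero if $j=0$) with
\[
\phi_f(d\eta)=\psi_f(df\wedge\eta)\qquad(\eta\in J^{N_1}\Omega^{n-1}).
\]
Taking $\eta=d\beta$ shows that $\psi$ satisfies the hypothesis of the lemma. By induction on $j$, we have $\psi_f=\sum r'_{a,k}(f)\tau_a(f^k\,\cdot\,)$ on a power of $J$.

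Since $(k+1)\tau_a(f^kdf\wedge\eta)=-\tau_a(f^{k+1}d\eta)$, the family
\[
\phi'_f=\phi_f+\sum\frac{r'_{a,k}(f)}{k+1}\,\tau_a(f^{k+1}\,\cdot\,)
\]
kills $d(J^{N_2}\Omega^{n-1})$ for some $N_2$. By Lemma \ref{l:dr}, on a high power of $J$ it factors through the finite-dimensional space $A\omega/d\Omega^{n-1}$. There it is a combination of the $\tau_a$ with polynomial coefficients.
\end{proof}

\subsection{Conclusion of the proof}
By Lemma \ref{l:ind}, it remains to show that each $P\in I_m(X)$ lies in $I_{\mathrm{loc}}[E_{a,k}]$. We use induction on $m$. By Lemma \ref{l:div},
\[
dP=\sum r_{a,k}\,dE_{a,k}\quad\text{on }J^N,\qquad \deg r_{a,k}=m-k<m,
\]
for large $N$. The $r_{a,k}$ are unique, since by Lemma \ref{l:ind} some maximal minor of the $dE_{a,k}|_{J^N}$ is a nonzero polynomial. As $\fg$ preserves $J^N$, $dP$ and the $dE_{a,k}$, the $r_{a,k}$ are invariant. So they lie in $I_{\mathrm{loc}}[E_{a,k}]$.

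Symmetry of second derivatives in directions from $J^N$, with $N$ large, gives $\partial r_{a,k}/\partial E_{a',k'}=\partial r_{a',k'}/\partial E_{a,k}$. Hence $r_{a,k}=\partial P'/\partial E_{a,k}$ for some $P'\in I_{\mathrm{loc}}[E_{a,k}]$ of degree $m$. Then $d(P-P')$ vanishes on a power of $J$, so $P-P'\in I_{\mathrm{loc}}$. \qed

\section{Proof of Theorem \ref{t:loc}.(i) and (ii)}
In this section $I=I(X,s)$.

\subsection{The lower bound}\label{ss:lower}
For a deformation $\cA$ as in \S\ref{ss:fam}, let $\cI_m$ be the module of continuous invariant symmetric $\fo$-multilinear forms $\cA^m\to\fo$. Let $V\subseteq\cI_m\otimes K$ be a finite-dimensional subspace. Then $V\cap\cI_m$ is free of rank $\dim V$, since evaluation at finitely many tuples embeds it in a free module of finite rank. If one of its elements vanishes modulo $t$, that element is divisible by $t$ in $V\cap\cI_m$. Therefore
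\begin{equation}\label{e:spec}
\text{reduction modulo $t$ maps $V\cap\cI_m$ onto a subspace of $I_m$ of dimension }\dim_KV.
\end{equation}

Take a smoothing, with the $G_i$ general constants, so that $J$ generates the unit ideal of $\cA[t^{-1}]$. Let $\tau_1,\dots,\tau_\mu$ be a basis of the dual of $\cH$. Let $V_m$ be the span of the monomials of degree $m$ in the $E_{a,k}$. By Lemma \ref{l:ind}, $\dim V_m=p_\mu(m)$. So \eqref{e:spec} gives a subspace $L_m\subseteq I_m$ of dimension $p_\mu(m)$, which proves the inequality in (i).

We record a consequence for later use. Since $\hat A=\bC\oplus\fm$ as a $\fg$-module, we have
\begin{equation}\label{e:const}
I=\bC[f(s)]\otimes I',
\end{equation}
where $I'$ is the algebra of invariants on $\fm$. Differentiation in the direction $1\in\hat A$ thus maps $I_m$ onto $I_{m-1}$. It also maps $V_m$ to $V_{m-1}$, and hence $L_m$ to $L_{m-1}$. Consequently
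\begin{equation}\label{e:mono}
\dim I_m=p_\mu(m)\quad\Longrightarrow\quad\dim I_j=p_\mu(j)\ \text{ for all }j\le m.
\end{equation}

\subsection{Degree two}
Equality for $m=1$ is Theorem \ref{t:greuel}. An element of $I_2$ is a symmetric bilinear form $B$ on $A=A\omega$, depending on finite jets at $s$, with $B(f,df\wedge d\beta)=0$. So $f\otimes\eta\mapsto B(f,d\eta)$ is a functional on $A\otimes\Omega^{n-1}=F\otimes_A\Omega^{n-1}$ which kills all elements $f\otimes df\wedge\beta$. Here $F=A\otimes A$ as before.

These elements span an $A$-submodule. It contains $u\otimes\bar u'\wedge\beta+u'\otimes\bar u\wedge\beta$ for all $u,u'\in F$, where bars denote images in $\Omega^1$. In particular it contains $u\otimes\eta$ whenever $\bar u=0$, and the quotient by it is $\Omega^n$.

Thus $B(f,d\eta)=\psi(df\wedge\eta)$ for a unique functional $\psi$ on $\Omega^n$. It kills exact forms and all forms vanishing to high order at $s$. By Theorem \ref{t:greuel}, $\psi$ lies in a space of dimension $\mu$. If $\psi=0$, then $B\in S^2I_1$. Hence $\dim I_2\le\mu+\binom{\mu+1}2=p_\mu(2)$, which completes the proof of (i).

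\subsection{The Brieskorn lattice of $Q+vf$}
Now let $\hat A=\cO/(Q)$, where $\cO=\bC[\![x_0,\dots,x_n]\!]$ has maximal ideal $\fm$ and $Q\in\fm^2$. After multiplying $Q$ by a unit, we have $\omega=dx/dQ$. Until the end of this section, forms are forms over $\cO$, and $\fg$ consists of the vector fields given by $\xi_\beta(f)\,dx=dQ\wedge df\wedge d\beta$.

Let $R$ be the ring of polynomials in finite jets of $f\in\cO$, and let $\cO^*$ be the continuous dual of $\cO$. Define
\[
\cN=\{\phi\in R\otimes\cO^*\mid \phi_f(Qg)=0\text{ and }\phi_f(\xi f)=0\text{ for all }f,g\in\cO,\ \xi\in\fg\}.
\]
This is a graded $R$-module, and $I=\{P\in R\mid dP\in\cN\}$.

To compute $\cN$ we use the twisted de Rham description of Brieskorn lattices (cf.\ \cite{Sai}). For $f\in\cO$, set
\[
\cM_f=\Omega^{n+1}[\![z,v]\!]\big/(zd+dQ\wedge{}+v\,df\wedge{})\,\Omega^n[\![z,v]\!]
=\cO[\![z,v]\!]\Big/\sum_i\nabla_i\,\cO[\![z,v]\!],
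\]
where $\nabla_i=z\partial_i+\partial_iQ+v\,\partial_if$. The $\nabla_i$ commute, and modulo $(z,v)$ they are the regular sequence $\partial_iQ$. So $\cM_f$ is free over $\bC[\![z,v]\!]$ on representatives $e_a$ of a basis of $\cO/(\partial_iQ)$.

Let $c_{a,i,j}:\cM_f\to\bC$ be the coefficient of $z^iv^je_a$. It is computed by repeated division by the $\partial_iQ$. This shows that its restriction to $\cO$ is an element of $R\otimes\cO^*$ of degree $j$ in $f$. Let $\cM^\vee$ be the free graded $R$-module on the $c_{a,i,j}$.

\begin{lemma}\label{l:pt}
If $df(0)\ne0$, the natural map $\cO/\fg(f)\to\cM_f$ is an isomorphism. For each $e$, the image of $\fm^e$ contains $(z,v)^e\cM_f$.
\end{lemma}
\begin{proof}
The map is defined because $dQ\wedge df\wedge d\beta=(zd+dQ\wedge{}+v\,df\wedge{})(df\wedge d\beta)$. Choose coordinates with $df=dx_0$. Give $v$ and the $x_i$ order one, and $z$ order two.

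Then $\nabla_0=v+B$, where $B=z\partial_0+\partial_0Q$ raises the order and commutes with $\nabla_1,\dots,\nabla_n$. The substitution $\sum v^jg_j\mapsto\sum(-B)^jg_j$ therefore converges, and it identifies $\cM_f$ with
\[
\Omega'^{\,n}[\![z]\!]\big/(zd'+d'Q\wedge{})\,\Omega'^{\,n-1}[\![z]\!].
\]
Here primes refer to forms and differentials in $x_1,\dots,x_n$, with $x_0$ as a parameter. In this notation $\cO/\fg(f)=\Omega'^{\,n}/d'Q\wedge d'\Omega'^{\,n-2}$.

Define an operator $Z$ on the latter space by $Z[d'\eta]=-[d'Q\wedge\eta]$. It is well defined: the choice of $\eta$ is immaterial by the Poincar\'e lemma, as $n\ge2$, and $d'Q\wedge d'\beta=-d'(d'Q\wedge\beta)$ is sent to zero. It raises the order by at least two, and the natural map intertwines it with $z$. So $\sum z^i\alpha_i\mapsto\sum Z^i[\alpha_i]$ converges and gives the inverse map. Neither substitution lowers the order, which proves the last claim.
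\end{proof}

The same argument with $Z$, applied to all the variables, identifies $\cM_f/v\cM_f$ with
\[
\cH=\Omega^{n+1}/dQ\wedge d\Omega^{n-1},
\]
independently of $f$. This is the Brieskorn module of the smoothing $Q=t$. It is thus free of rank $\mu$ over $\fo$, and $z$ acts on it injectively with finite-dimensional cokernel.

\begin{proposition}\label{p:free}
The $R$-module $\cN$ is free, with $\mu$ generators in each degree $j\ge0$.
\end{proposition}
\begin{proof}
By Lemma \ref{l:pt}, restriction to $\cO$ embeds $\cM^\vee$ in $R\otimes\cO^*$. We claim that the image consists of all $\phi$ with $\phi_f(\fg(f))=0$.

Given such a $\phi$, choose $e$ with $\phi_f(\fm^e)=0$ for all $f$. On the open set $U=\{df(0)\ne0\}$, Lemma \ref{l:pt} gives
\[
\phi_f=\sum_{i+j<e}r_{a,i,j}(f)\,c_{a,i,j}.
\]
It also shows that the $c_{a,i,j}$ are linearly independent on $\cO$ at each point of $U$. Only finite jets are involved, so by Cramer's rule the $r_{a,i,j}$ are regular functions on the corresponding open subset of a finite-dimensional jet space. Its complement has codimension $n+1\ge2$. Hence they are polynomials, which proves the claim.

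Next, the operator $T=Q-z(z\partial_z+v\partial_v)$ satisfies
\[
[T,\nabla_i]=-z\nabla_i,\qquad [T,z]=-z^2,\qquad [T,v]=-zv.
\]
So it acts on $\cM_f$, and its transpose $T^\vee$ is an $R$-linear endomorphism of $\cM^\vee$ of degree zero. On $\cO$ the operator $T$ is multiplication by $Q$. Therefore $\cN=\ker T^\vee$.

Filter $\cM^\vee$ by the index $j$ of $c_{a,i,j}$. The $j$-th graded piece is $R\otimes\cH^*$, with $\cH^*$ the continuous dual, placed in degree $j$. On it $T^\vee$ is the transpose of $t-jz$. The isomorphism $z^j:\cH\to z^j\cH$ intertwines $t-jz$ with $t$. Moreover $z^j\cH$ is an $\fo$-submodule of finite codimension in $\cH$, so it is free of rank $\mu$. Thus $t-jz$ is injective with $\mu$-dimensional cokernel.

It follows that $T^\vee$ is surjective on the $j$-th graded piece, with kernel $R^\mu$ generated in degree $j$. The snake lemma finishes the proof.
\end{proof}

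\subsection{Proof of (ii)}
The induction is modeled on Chevalley's \cite{Che}. Suppose we have found invariants $P_{a,k}$ of degree $k$, for $1\le a\le\mu$ and $k<m$, which generate $I$ in degrees below $m$ and whose differentials are part of a basis of $\cN$. Consider the map
\[
\delta:I_m\to(\cN/R_+\cN)_{m-1}\cong\bC^\mu,\qquad P\mapsto dP.
\]
If $\delta(P)=0$, then $dP=\sum r_{a,k}\,dP_{a,k}$ with $r_{a,k}\in R$ of degree $m-k$. The forms $dP$ and $dP_{a,k}$ are preserved by $\fg$ and by translations by $(Q)$. By uniqueness so are the $r_{a,k}$. They therefore lie in $I$, and are polynomials in the $P_{a,k}$. Euler's identity $mP=\sum k\,r_{a,k}P_{a,k}$ shows that $P$ is such a polynomial too.

Hence $\dim\ker\delta\le p_\mu(m)-\mu$. Since $\dim I_m\ge p_\mu(m)$, the map $\delta$ is onto. Let $P_{1,m},\dots,P_{\mu,m}$ be preimages of a basis. This completes the induction. The $P_{a,k}$ are algebraically independent because their differentials are linearly independent. \qed

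\section{Proof of Theorem \ref{t:loc}.(iii) for intersections of two quadrics}\label{s:quad}
Let $Y\subseteq\bC^{n+2}$ be cut out by
\[
Q_1=\sum_{i=0}^{n+1}x_i^2,\qquad Q_2=\sum_{i=0}^{n+1}a_ix_i^2,
\]
with the $a_i$ distinct, and let $\omega=dx/(dQ_1\wedge dQ_2)$. Put $A=\cO_Y$ and $I=I(Y,0)$. Since $Y$ is contractible, $I=I(Y)$ by Theorem \ref{t:red}. We call the grading by degree in $x$ the \emph{weight}. An element of $I_m$ has weight $W$ if it is supported on the weight $W$ part of $S^mA$. The form $\omega$ has weight $n-2$, so Hamiltonian vector fields have positive weight.

By Cartan's formula for the Euler field, every K\"ahler $n$-form is exact modulo torsion. So $A\omega/d\Omega^{n-1}=A/J$, where $J=(x_ix_j)_{i\ne j}$. This space has dimensions $1$, $n+2$, $n$ in weights $0$, $1$, $2$, and vanishes in higher weights. Thus $\mu=2n+3$. The same computation applies to $Y'=Y\cap\{x_0=0\}$, even when it is a curve, and gives the dimension
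\[
\rho:=2n+1=\mu-2.
\]

\subsection{There are few invariants of small weight}
Let $I'$ be as in \eqref{e:const}.

\begin{lemma}\label{l:few}
The part of $I'_m$ of weight $m+e$ is zero for $e<0$. For $e\ge0$ it has dimension at most $(m+1)^{n+2}p_\rho(e)$.
\end{lemma}
\begin{proof}
We use a slice to the flow, an idea from \cite{ESsym}. The space $A/\fg(x_0)=A\omega/dx_0\wedge d\Omega^{n-2}$ is a graded $\bC[x_0]$-module. Its quotient by $x_0$ is the space of dimension $\rho$ just computed for $Y'$. So it has $\rho$ homogeneous generators, and its weight spaces have dimension at most $\rho$.

For $w\ge2$, choose a complement $S_w$ to $\fg(x_0)\cap A_w$ in $A_w$, and put $S=A_1\oplus\bigoplus_{w\ge2}S_w$. In each jet space $\fm/\fm^N$, the map $(\xi,f)\mapsto\exp(\xi)f$, with $\xi\in\fg$ and $f\in S$, has surjective differential at $(0,x_0)$. Hence restriction to $S$ is injective on $I'$.

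Consider a monomial on $S$ of degree $m$ and weight $m+e$. Its factors of weights $w\ge2$ give a $\rho$-colored partition of $e$, with parts $w-1$. There are at most $(m+1)^{n+2}$ choices for the remaining factors.
\end{proof}

\subsection{Equality forces small weights}
We need a calculation at a node. Let $\cA=\bC[\![y_0,\dots,y_n]\!]$ and $t=\sum y_i^2$, with any relative volume form $\omega$. Let $\tau$ be a basis of its rank one module of traces, and put $E_k(f)=\tau(f^k)$.

\begin{lemma}\label{l:node}
There are $P_k\in\cI_k$ whose reductions freely generate the local invariants of the node, and such that
\[
E_k\in c_kP_k+\fo[P_1,\dots,P_{k-1}],\qquad c_k\in\fo,\quad\operatorname{ord}_tc_k\le k-1.
\]
\end{lemma}
\begin{proof}
Use the notation of \S\ref{ss:lower}. By Theorem \ref{t:loc}.(ii), $L_k=I_k$. So we can lift free generators of $I$ to elements $P_k\in V_k\cap\cI_k$, and monomials in these form a basis of each $V_k\cap\cI_k$. It remains to bound the order of $c_k$.

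Up to a unit, $\tau$ sends $u\,dy/dt$ to the average of $u$ over the sphere $\sum y_i^2=t$, computed term by term. Put $f=y_0+\sqrt{-1}\,y_1$, and define $g$ by $g\omega=(y_0-\sqrt{-1}\,y_1)^{k-1}dy/dt$. By rotation invariance $(dE_j)_f(g)=0$ for $j<k$. Hence $(dP_j)_f(g)=0$ for $j<k$ as well.

On the other hand, $(dE_k)_f(g)$ is a unit times the average of $(y_0^2+y_1^2)^{k-1}$, so it has order $k-1$. It equals $c_k(dP_k)_f(g)$, which gives the bound.
\end{proof}

\begin{proposition}\label{p:mean}
If $\dim I_m=p_\mu(m)$, the average weight of a homogeneous basis of $I_m$ is at most $(2+2/\mu)m$.
\end{proposition}
\begin{proof}
Put $p=p_\mu(m)$. Regard $\bC[x]$ as a deformation of $A$ over $\Lambda=\bC[t_1,t_2]$, where $t_i=Q_i$ has weight two. Its Brieskorn module is free (\S\ref{ss:fam}), on generators of weights at most two. Let $\tau_1,\dots,\tau_\mu$ be the dual basis. It restricts to a basis of the traces on every fiber.

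Let $\mathcal C$ be the module of coinvariants of $S^m_\Lambda\bC[x]$ under relative Hamiltonian vector fields. By the graded Nakayama lemma, it is generated by homogeneous elements $u_1,\dots,u_p$ whose weights $W_i$ are those of a basis of $I_m$. Let $M$ run over the $p$ monomials of degree $m$ in the $E_{a,k}$, and let $\ell(M)$ be the number of factors of $M$. Then $\Delta=\det(M(u_i))\in\Lambda$ is homogeneous. On a smooth fiber the monomials are linearly independent by Lemma \ref{l:ind}, so $\Delta$ does not vanish at the corresponding point. Comparing weights gives
\begin{equation}\label{e:wt}
\sum_iW_i\le\operatorname{wt}\Delta+2\sum_M\ell(M).
\end{equation}

The singular fibers lie over the $n+2=(\mu+1)/2$ lines $t_2=a_it_1$. To bound the order of $\Delta$ along one of them, substitute $t_1=1$ and $t_2=a_i+t$, and work over $\fo$. The fiber at $t=0$ has exactly two singular points, given by $x_i=\pm1$ and $x_j=0$ for $j\ne i$. Near each of them $t=\sum_{j\ne i}(a_j-a_i)x_j^2$, so Lemma \ref{l:node} applies.

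The traces at the two nodes reduce modulo $t$ to nonzero multiples of the two evaluation maps. We may thus change the basis $\tau_a$ over $\fo$ so that they become $\tau_1$ and $\tau_2$. This multiplies $\Delta$ by a unit. For $a=1,2$, let $P_{a,k}$ and $c_{a,k}$ be given by Lemma \ref{l:node}. For $a>2$, put $P_{a,k}=E_{a,k}$.

By Theorem \ref{t:red} for the fiber at $t=0$, the reductions of all the $P_{a,k}$ are algebraically independent. So their $p$ monomials of degree $m$ pair with the $u_i$ by a matrix which is invertible over $\fo$. The matrix expressing monomials in the $E_{a,k}$ through monomials in the $P_{a,k}$ is triangular with respect to the number of factors. Its diagonal entries are products of the $c_{a,k}$. Writing $e_{a,k}(M)$ for the exponent of $E_{a,k}$ in $M$, we obtain
\[
\operatorname{ord}_t\Delta\le\sum_M\sum_{a=1}^2\sum_k(k-1)e_{a,k}(M)=\frac2\mu\sum_M(m-\ell(M)).
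\]
The equality holds by symmetry among the $\mu$ values of $a$.

Each of the $(\mu+1)/2$ lines has an equation of weight two. Therefore $\operatorname{wt}\Delta\le(2+2/\mu)\sum_M(m-\ell(M))$. Now \eqref{e:wt} gives $\sum W_i\le(2+2/\mu)mp$.
\end{proof}

\subsection{The contradiction}
The Hardy--Ramanujan estimate \cite{HR} implies, by convolution, that for fixed $b\ge1$,
\begin{equation}\label{e:hr}
\log p_b(m)\sim\pi\sqrt{2bm/3}.
\end{equation}
Since $(\mu+2)\rho=\mu^2-4<\mu^2$, we can fix $\lambda$ with
\[
1+2/\mu<\lambda<\mu/\rho .
\]
Suppose that $\dim I_m=p_\mu(m)$ and that $m$ is large. By \eqref{e:const}, $I_m$ has a basis of elements $f(0)^jP'$, where $P'\in I'_{m-j}$ is homogeneous of weight $m-j+e$ with $e\ge0$.

By \eqref{e:mono}, the average of $j$ over this basis is $\sum_{i\ge1}p_\mu(m-i)/p_\mu(m)$. This is $o(m)$ by \eqref{e:hr}. By Proposition \ref{p:mean}, the average of $e$ is then at most $(1+2/\mu+o(1))m$. Hence at least $\varepsilon p_\mu(m)$ basis elements have $e\le\lambda m$, for some $\varepsilon=\varepsilon(n)>0$. Lemma \ref{l:few} now gives
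\[
\varepsilon\,p_\mu(m)\le(m+1)^{n+3}\sum_{e\le\lambda m}p_\rho(e).
\]
As $\rho\lambda<\mu$, this contradicts \eqref{e:hr} for large $m$. None of the estimates depends on the $a_i$. We conclude that there is $m_0=m_0(n)$ with
\begin{equation}\label{e:quad}
\dim I_m(Y,0)>p_{2n+3}(m)\qquad(m\ge m_0).
\end{equation}

\section{Proof of Theorem \ref{t:loc}.(iii) in generality}\label{s:gen}
\subsection{A normal form}
Keep the notation $Y$, $Q_1$, $Q_2$, $\omega$ of \S\ref{s:quad}.

\begin{lemma}\label{l:nf}
Consider a formal germ cut out by $Q_1$ and $Q_2$ plus terms of order at least three, with any volume form. It is isomorphic to the formal germ of $Y$ with a constant multiple of $\omega$.
\end{lemma}
\begin{proof}
The submodule of $\bC[x]^2$ generated by $(Q_1,Q_2)\bC[x]^2$ and the partial derivatives $2x_i(1,a_i)$ contains $x_ix_j\bC[x]^2$ for $i\ne j$. Using $x_iQ_1$, we see that it contains all vectors of weight at least three. So the higher terms can be removed order by order, by changing the coordinates and the generators of the ideal.

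If $g$ has weight $w\ge1$ and $\mathrm{Eu}$ is the Euler field, then $L_{g\mathrm{Eu}}\,\omega=(w+n-2)g\omega$, and $w+n-2\ne0$. The flows of these vector fields remove the higher terms of the volume form.
\end{proof}

\subsection{Deformation to two quadrics}
Let $(X,s)$ be a complete intersection singularity which is not a hypersurface. Write it as $F_1=\dots=F_c=0$ in $(\bC^{n+c},0)$, with $c\ge2$ and all $F_i$ of order at least two. Let $G_1,G_2$ be general quadratic forms and $G_3,\dots,G_c$ general linear forms. Let $\cA$ be the deformation with equations $F_i+tG_i$.

At each $x\ne0$, the evaluation map $G\mapsto G(x)\in\bC^c$ is onto. By the theorems of Sard and Fubini, we can therefore choose $G$ so that, for almost all $t$, the fiber is smooth away from $x=0$ in a fixed small ball. The critical locus of the family is finite over the $t$-disc. It follows that the ideal $J$ of $\cA[t^{-1}]$ has radical $(x)$.

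Over $K$, the last $c-2$ equations eliminate $c-2$ variables. The quadratic parts of the two remaining equations are the restrictions of $F_i^{(2)}+tG_i$, for $i=1,2$, to $G_3=\dots=G_c=0$. Here $F_i^{(2)}$ is the quadratic part of $F_i$. The determinant of this pencil has distinct roots, because this is so for the general pencil spanned by $G_1$ and $G_2$.

Fix a field isomorphism $\overline K\cong\bC$. The pencil can be diagonalized over $\overline K$. By Lemma \ref{l:nf}, the completion of the generic fiber at $x=0$ then becomes one of the germs $(Y,0)$. Local invariants are defined by linear equations on jets, so they commute with field extension. Thus the invariants of $\cA[t^{-1}]$ which factor through a power of $(x)$ have the Hilbert series of $I(Y,0)$. They factor through the finite $\fo$-modules $\cA/(x)^N$, so they lie in $\bigoplus_m\cI_m\otimes K$.

Put $\mu'=2n+3$. In the $\mu$-dimensional space of traces $\operatorname{Hom}_\fo(\cH,K)$, the local ones form a subspace of dimension $\mu'$. Choose a basis $\tau_1,\dots,\tau_{\mu-\mu'}$ of a complement. By Lemma \ref{l:ind}, the corresponding $E_{a,k}$ are algebraically independent over the local invariants. Applying \eqref{e:spec} and then \eqref{e:quad}, we obtain, for $m\ge m_0$,
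\[
\dim I_m(X,s)\ \ge\ \sum_{j=0}^m\dim I_j(Y,0)\;p_{\mu-\mu'}(m-j)\ >\ \sum_{j=0}^mp_{\mu'}(j)\,p_{\mu-\mu'}(m-j)\ =\ p_\mu(m).
\]
The strict inequality comes from the term $j=m$; the other terms are bounded using Theorem \ref{t:loc}.(i). This proves Theorem \ref{t:loc}.(iii), and with it Theorems \ref{t:main} and \ref{t:2d}. \qed

\begin{thebibliography}{ES14b}
\bibitem[AL98]{AL} J. Alev and T. Lambre, \emph{Comparaison de l'homologie de Hochschild et de l'homologie de Poisson pour une d\'eformation des surfaces de Klein}, in Algebra and operator theory (Tashkent, 1997), Kluwer, 1998.
\bibitem[BH69]{BH} T. Bloom and M. Herrera, \emph{De Rham cohomology of an analytic space}, Invent. Math. \textbf{7} (1969), 275--296.
\bibitem[Bri70]{Bri} E. Brieskorn, \emph{Die Monodromie der isolierten Singularit\"aten von Hyperfl\"achen}, Manuscripta Math. \textbf{2} (1970), 103--161.
\bibitem[Che55]{Che} C. Chevalley, \emph{Invariants of finite groups generated by reflections}, Amer. J. Math. \textbf{77} (1955), 778--782.
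\bibitem[ES12]{ESsym} P. Etingof and T. Schedler, \emph{Zeroth Poisson homology of symmetric powers of isolated quasihomogeneous surface singularities}, J. Reine Angew. Math. \textbf{667} (2012), 67--88; arXiv:0907.1715.
\bibitem[ES14a]{ES14} P. Etingof and T. Schedler, \emph{Invariants of Hamiltonian flow on locally complete intersections}, Geom. Funct. Anal. \textbf{24} (2014), 1885--1912; arXiv:1401.5042.
\bibitem[ES14b]{ESsp} P. Etingof and T. Schedler, \emph{Poisson traces for symmetric powers of symplectic varieties}, Int. Math. Res. Not. (2014); arXiv:1109.4712.
\bibitem[ES16]{ES16} P. Etingof and T. Schedler, \emph{Coinvariants of Lie algebras of vector fields on algebraic varieties}, Asian J. Math. \textbf{20} (2016); arXiv:1211.1883.
\bibitem[EV92]{EV} H. Esnault and E. Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, 1992.
\bibitem[Gre75]{Gre} G.-M. Greuel, \emph{Der Gauss--Manin-Zusammenhang isolierter Singularit\"aten von vollst\"andigen Durchschnitten}, Math. Ann. \textbf{214} (1975), 235--266.
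\bibitem[HR18]{HR} G. H. Hardy and S. Ramanujan, \emph{Asymptotic formulae in combinatory analysis}, Proc. London Math. Soc. (2) \textbf{17} (1918), 75--115.
\bibitem[Sai83]{Sai} K. Saito, \emph{Period mapping associated to a primitive form}, Publ. Res. Inst. Math. Sci. \textbf{19} (1983), 1231--1264.
\bibitem[Sei67]{Sei} A. Seidenberg, \emph{Differential ideals in rings of finitely generated type}, Amer. J. Math. \textbf{89} (1967), 22--42.
\end{thebibliography}

\end{document}
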